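\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}

\title{Removable sets in complete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We strengthen Geneson's solution of Erd\H{o}s Problem~348 and solve the
problem without its monotonicity hypothesis. Call a set of terms removable
if the other terms represent every sufficiently large integer as a subset
sum. Geneson showed that a nondecreasing integer sequence in which every
$m$ terms are removable and no $n$ terms are removable exists only for
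$m\le1$. We give necessary and sufficient conditions for a complete
nondecreasing sequence to have arbitrarily large removable sets, and to
have an infinite one. We then show that every positive example with $m=1$
splits into blocks of bounded width that grow at least as fast as the
denominators of an associated continued fraction. This bound is attained
for every continued fraction. Finally, we determine exactly which families
of finite sets occur as the finite removable sets of an arbitrary integer
sequence. In particular, once the terms need not be nondecreasing, every
pair $0\le m<n$ occurs.
\end{abstract}

\section{Introduction}

Let $A=(a_i)_{i\ge1}$ be a sequence of integers. We write $\FS(A)$ for the
set of sums $\sum_{i\in I}a_i$ over finite index sets $I$, the empty set
included. The sequence is \emph{complete} if only finitely many positive
integers lie outside $\FS(A)$. For a set $D$ of indices, $A\setminus D$
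denotes the subsequence indexed by the complement of $D$, and $D$ is
\emph{removable} if $A\setminus D$ is complete. Subsets of removable sets
are removable. For $0\le m<n$, we say that $A$ has \emph{type $(m,n)$} if
every set of $m$ indices is removable and no set of $n$ indices is.

The question of which types occur was raised by Graham
\cite[Question~3]{Graham71}, appears in Erd\H{o}s and Graham
\cite[p.~57]{EG}, and is Erd\H{o}s Problem~348 \cite{Bloom348}. Type
$(0,1)$ is realized by the powers of two and type $(1,2)$ by the Fibonacci
numbers \cite{Brown,GrahamFib64}. Geneson \cite[Theorem~1]{Geneson}
recently proved that a nondecreasing integer sequence of type $(m,n)$
exists if and only if $m\le1$. To our knowledge this is the strongest
earlier result on the problem. It leaves open which sequences have
removable sets of bounded size, what the sequences of type $(1,n)$ look
like, and whether monotonicity is needed. We take up these questions in
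turn.

For a nondecreasing sequence of positive integers, put
\[
 S_j=a_1+\dots+a_j,\qquad \delta_j=S_j-a_{j+1},\qquad
 Q_j=\FS(a_{j+1},a_{j+2},\ldots),
\]
with $S_0=0$. Let $G_j\le\infty$ be the limit superior of the differences
between consecutive elements of $Q_j$. For $j\ge1$, define
\[
 \lambda_j=S_{j-1}-G_j,\qquad \mu_j=\inf_{s\ge j}\delta_s-a_j.
\]

\begin{theorem}\label{thm:criteria}
Let $A$ be a complete nondecreasing sequence of positive integers.
\begin{enumerate}
\item[(a)] If $\sup_j\lambda_j<\infty$, there is a finite set $F$ such that
every removable set has at most one index outside $F$. If
$\sup_j\lambda_j=\infty$, every finite removable set lies in an infinite
set all of whose finite subsets are removable.
\item[(b)] If $\sup_j\mu_j<\infty$, every removable set is finite. If
$\sup_j\mu_j=\infty$, every finite removable set lies in an infinite
removable set.
\end{enumerate}
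\end{theorem}

Part~(a) contains the exclusion of $m\ge2$ and weakens its hypothesis:
infinitely many disjoint removable pairs already force removable sets of
every finite size. Part~(b) treats infinite deletions. The two parts have
different thresholds, since Graham \cite{GrahamFib64} found a sequence
whose removable sets are exactly the finite sets. Fan \cite{Fan} gave
growth and Diophantine conditions under which every finite set is
removable. Theorem~\ref{thm:criteria} assumes only completeness.

We next describe the sequences of type $(1,n)$. Given positive integers
$r_1,r_2,\ldots$, let
\begin{equation}\label{eq:q}
 q_0=0,\qquad q_1=1,\qquad q_{k+1}=r_kq_k+q_{k-1}\quad(k\ge1).
\end{equation}
Thus $q_1,q_2,\ldots$ are the denominators of the convergents of
$[0;r_1,r_2,\ldots]$.

\begin{theorem}\label{thm:blocks}
Let $A$ be a nondecreasing sequence of positive integers. Then $A$ can be
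given type $(1,n)$ for some $n$ by adjoining finitely many ones if and
only if $(\lambda_j)$ is bounded. If $A$ itself has type $(1,n)$, there
are a constant $K$ and a division of $A$ into consecutive finite blocks
with the following properties.
\begin{enumerate}
\item[(a)] Terms in the same block differ by at most $K$, and
$a_{j+1}\ge S_{j-1}-K$ whenever $a_j$ ends a block.
\item[(b)] If the $k$th block has $r_k$ terms and least term $c_k$, then
$\inf_k c_k/q_k>0$. In particular, $A$ takes only $O(\log x)$ distinct
values up to $x$.
\item[(c)] If some integer $T$ has the property that all integers at least
$T$ are represented after each single deletion, then
$a_{j+1}=S_{j-1}+O(1)$ whenever $a_j$ ends a block.
\end{enumerate}
\end{theorem}

So if every single term is removable and the number of distinct values up
to $x$ is not $O(\log x)$, there are removable sets of every finite size.
No hypothesis on pairs is needed for this conclusion.

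The bound in~(b) is attained for every choice of block sizes. Let $A(r)$
be the sequence that lists $q_k$ exactly $r_k$ times, for $k=1,2,\ldots$.
The choice $r_k\equiv1$ gives the Fibonacci numbers.

\begin{theorem}\label{thm:cf}
Every sequence $A(r)$ has type $(1,2)$ and represents all positive
integers after each single deletion. No other nondecreasing sequence of
positive integers has both properties.
\end{theorem}

Theorem~\ref{thm:cf} is elementary, and we include it to show that
Theorem~\ref{thm:blocks} is sharp. The version of Graham's question in
which completeness means representing every positive integer was studied
by T.~C. Brown and Weiss \cite{BW} and by van Doorn (see \cite{Bloom348}).
We claim no novelty for statements confined to that version. We do not
know whether the common threshold $T$ can be dropped from
Theorem~\ref{thm:blocks}(c). Without it, we obtain the lower bound in~(a)
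and the exact but less explicit criterion in terms of $\lambda_j$.

Our last theorem removes the monotonicity hypothesis. It determines not
only the possible types but all possible families of finite removable sets.

\begin{theorem}\label{thm:families}
Let $\cD$ be a family of finite sets of positive integers that contains
$\varnothing$ and is closed under taking subsets. There is an integer
sequence $A$ whose finite removable sets are exactly the members of $\cD$
if and only if one of the following holds.
\begin{enumerate}
\item[(a)] There are infinitely many pairwise disjoint finite sets not
in $\cD$.
\item[(b)] There are integers $g\ge1$ and $b_1,\ldots,b_t$ such that a
finite set $D$ lies in $\cD$ exactly when $\FS(b_i:i\le t,\ i\notin D)$
meets every residue class modulo $g$.
\end{enumerate}
In case~\textup{(a)}, the terms of $A$ can be chosen distinct and nonzero,
with $\FS(A\setminus D)=\Z$ for every $D\in\cD$.
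\end{theorem}

Taking $\cD$ to be the family of sets with at most $m$ elements gives the
answer to Graham's question for general integer sequences.

\begin{corollary}\label{cor:all}
For all integers $0\le m<n$, there is a sequence of distinct nonzero
integers of type $(m,n)$.
\end{corollary}

Erd\H{o}s and Nathanson \cite{EN} proved the analogue of
Corollary~\ref{cor:all} for asymptotic bases of order two, and Yan
\cite{Yan} has recently studied infinite deletions from bases of higher
order. We borrow from \cite{EN} the plan of treating each finite set at
infinitely many stages of an inductive construction. In our setting the
number of summands is unbounded and large terms can cancel, so an omitted
integer has to be protected at every later stage.

Theorem~\ref{thm:criteria} relies on Geneson's central-interval theorem.
The idea of comparing central intervals with gaps between tail sums is
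also his \cite[Lemma~4]{Geneson}, and part~(a) refines that argument.
Theorem~\ref{thm:blocks} rests on a recursion for the numbers $G_j$.
Theorem~\ref{thm:families} is independent of \cite{Geneson}.

Section~\ref{sec:criteria} proves the deletion criteria, and
Section~\ref{sec:blocks} derives the block structure.
Section~\ref{sec:cf} treats the continued-fraction examples.
Section~\ref{sec:signed} proves Theorem~\ref{thm:families}.

\section{The deletion criteria}\label{sec:criteria}

In Sections~\ref{sec:criteria}--\ref{sec:cf}, $A$ is a nondecreasing
sequence of positive integers. Closed intervals denote sets of integers.
We use two known results. The first is the criterion of J.~L. Brown
\cite{Brown}: $A$ represents every positive integer if and only if
$a_{j+1}\le S_j+1$ for all $j\ge0$, and in that case
$\FS(a_1,\ldots,a_j)=[0,S_j]$ for all $j$. The second is the
central-interval theorem.

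\begin{theorem}[Geneson {\cite[Theorem~2]{Geneson}}]\label{thm:central}
If $\delta_j\to\infty$ and $\FS(A)$ contains every integer at least $T$,
where $T\ge1$, then $[T,S_N-T]\subseteq\FS(a_1,\ldots,a_N)$ for all large
$N$.
\end{theorem}

Suppose that $\delta_j\to\infty$ and that $D$ is a finite removable set
with $w=\sum_{i\in D}a_i$. Deleting $D$ lowers all late values of
$\delta_j$ by $w$, so Theorem~\ref{thm:central} applies to $A\setminus D$.
It gives an integer $T\ge1$ with
\begin{equation}\label{eq:central}
 [T,S_N-w-T]\subseteq\FS(a_i:i\le N,\ i\notin D)
 \qquad\text{for all large }N.
\end{equation}
We also use the following restatement of the definition of $G_j$. If $I$
is an interval of $\ell$ integers, then
\begin{equation}\label{eq:cover}
 I+Q_j\text{ contains all large integers}\iff G_j\le\ell.
\end{equation}

\begin{lemma}\label{lem:weight}
If $D$ is a finite removable set with largest element $j$, then
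\[
 \sum_{i\in D,\ i<j}a_i\le\lambda_j+1.
\]
\end{lemma}

\begin{proof}
Denote the sum on the left by $w$. Then
$\FS(A\setminus D)\subseteq[0,S_{j-1}-w]+Q_j$, so \eqref{eq:cover} gives
$G_j\le S_{j-1}-w+1$.
\end{proof}

\begin{lemma}\label{lem:liminf}
For every $j\ge1$, we have $\liminf_s\delta_s\ge\lambda_j+a_j$.
\end{lemma}

\begin{proof}
Let $s\ge j$. An element of $Q_j$ is at most $S_s-S_j$ if it uses no index
beyond $s$, and is at least $a_{s+1}$ otherwise. Hence the element of
$Q_j$ following $S_s-S_j$ exceeds it by at least
$a_{s+1}-S_s+S_j=S_j-\delta_s$. Letting $s\to\infty$ gives
$G_j\ge S_j-\liminf_s\delta_s$. Since $S_j-G_j=\lambda_j+a_j$, this is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}\textup{(a)}]
Suppose that $\Lambda=\sup_j\lambda_j<\infty$. A bounded sequence is
eventually constant, so its $G_j$ are eventually constant and its
$\lambda_j$ tend to infinity. Thus $A$ is unbounded, and
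$F=\{i:a_i\le\Lambda+1\}$ is finite. If $i<j$ belong to a removable set,
then $\{i,j\}$ is removable, and Lemma~\ref{lem:weight} gives $i\in F$.
So no removable set has two indices outside $F$.

Now suppose that $\sup_j\lambda_j=\infty$. By Lemma~\ref{lem:liminf},
$\delta_j\to\infty$. Let $D$ be a finite removable set, with $w$ and $T$
as in \eqref{eq:central}. For all large $j$, the retained terms before
index $j$ represent an interval of $S_{j-1}-w-2T+1$ integers. There are
arbitrarily large $j$ with $\lambda_j\ge w+2T-1$, and for these the
interval has at least $G_j$ elements. By \eqref{eq:cover}, $D\cup\{j\}$ is
then removable. Repeating this step gives a strictly increasing chain of
finite removable sets, whose union has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}\textup{(b)}]
Suppose that $D$ is an infinite removable set. For $j\in D$, put
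$w_j=\sum_{i\in D,\,i<j}a_i$. Let $R_s$ be the sum of the retained terms
among the first $s$. Since $R_s\to\infty$, the integer $R_s+1$ lies in
$\FS(A\setminus D)$ for all large $s$, and its representation must use an
index beyond $s$. Hence, for all large $j\in D$ and all $s\ge j$,
\[
 a_{s+1}\le R_s+1\le S_s-a_j-w_j+1.
\]
This says that $\mu_j\ge w_j-1$, so $\sup_j\mu_j=\infty$.

Conversely, suppose that $\sup_j\mu_j=\infty$, which forces
$\delta_j\to\infty$. Let $D$ be a finite removable set, with $w$ and $T$
as in \eqref{eq:central}. Fix $N$ beyond $D$ so large that the inclusion
in \eqref{eq:central} holds and $\delta_s\ge w+2T$ for all $s\ge N$.
Choose indices $N<j_1<j_2<\cdots$, no two consecutive, with
\[
 \mu_{j_t}\ge w+2T+\sum_{u<t}a_{j_u}\qquad(t\ge1).
\]
Put $D'=D\cup\{j_1,j_2,\ldots\}$ and $w(s)=\sum_{i\in D',\,i\le s}a_i$.
For $j_t\le s<j_{t+1}$ we have $\delta_s\ge\mu_{j_t}+a_{j_t}$. Therefore
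\[
 \delta_s\ge w(s)+2T\qquad(s\ge N).
\]

We claim that, for $s\ge N$, the terms of $A\setminus D'$ up to index $s$
represent the interval $I_s=[T,S_s-w(s)-T]$. This holds for $s=N$. If
$s+1\in D'$, then $I_{s+1}=I_s$. Otherwise
$a_{s+1}=S_s-\delta_s\le S_s-w(s)-2T$, so
$I_s\cup(I_s+a_{s+1})=I_{s+1}$. This proves the claim. Infinitely many
terms are retained, so $A\setminus D'$ represents every integer at least
$T$.
\end{proof}

Positivity is only a normalization here, by the reduction in
\cite[Section~2]{Geneson}. An unbounded nondecreasing integer sequence has
finitely many nonpositive terms. Zeros can be discarded, and replacing a
term $-c$ by $c$ translates the subset sums without affecting which sets
are removable. A bounded complete nondecreasing sequence is eventually a
positive constant and has an infinite removable set.

\begin{corollary}\label{cor:golden}
Let $\varphi=(1+\sqrt5)/2$. If $A$ is complete and
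$\limsup_j a_{j+1}/a_j<\varphi$, then $A$ has an infinite removable set.
\end{corollary}

\begin{proof}
Choose $1<\gamma<\varphi$ with $a_{j+1}\le\gamma a_j$ for large $j$. Since
$\sum_{i\ge2}\gamma^{-i}=1/(\gamma^2-\gamma)>1$, there is an
$\epsilon>0$ such that $a_{s+1}\le(1-\epsilon)S_{s-1}$ for large $s$. For
large $j$ and $s\ge j$, we obtain
$\delta_s-a_j\ge S_{s-1}-a_{s+1}\ge\epsilon S_{j-1}$. Hence
$\mu_j\to\infty$.
\end{proof}

The Fibonacci numbers show that the inequality in
Corollary~\ref{cor:golden} must be strict.

\section{Blocks from tail gaps}\label{sec:blocks}

Restoring one term to a tail shortens its gaps by at most that term. The
following lemma shows that the full shortening occurs whenever the
resulting gaps are still longer than the term.

\begin{lemma}\label{lem:recursion}
We have $G_{j+1}\le G_j+a_{j+1}$, with equality whenever $G_j>a_{j+1}$.
\end{lemma}

\begin{proof}
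Put $a=a_{j+1}$, so that $Q_j=Q_{j+1}\cup(Q_{j+1}+a)$. If $u<v$ are
consecutive elements of $Q_{j+1}$, then $Q_j$ has no element strictly
between $u+a$ and $v$. This gives the inequality.

Now let $u<v$ be consecutive elements of $Q_j$ with $v-u>a$. Then
$Q_{j+1}$ misses both open intervals $(u,v)$ and $(u-a,v-a)$. They
overlap, so $Q_{j+1}$ misses $(u-a,v)$. Taking $u\to\infty$ with
$v-u\to G_j$ gives $G_{j+1}\ge G_j+a$.
\end{proof}

Call an index $j\ge1$ \emph{terminal} if $G_j\le a_{j+1}$. When the $G_j$
are finite, the definition of $\lambda_j$ and Lemma~\ref{lem:recursion}
give
\begin{align}
 a_{j+1}&\ge S_{j-1}-\lambda_j
   &&\text{if $j$ is terminal},\label{eq:terminal}\\
 a_{j+1}+\lambda_{j+1}&=a_j+\lambda_j
   &&\text{if $j$ is not terminal}.\label{eq:inner}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Suppose first that $A$ has type $(1,n)$. Lemma~\ref{lem:weight}, applied
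to $\{j\}$, gives $\lambda_j\ge-1$. Theorem~\ref{thm:criteria}(a) gives an
upper bound $\lambda_j\le K-1$ for some integer $K\ge1$. In particular,
$A$ is unbounded.

End a block at each terminal index. By \eqref{eq:inner},
$a_j+\lambda_j$ is constant on each block, so terms of one block differ by
at most $K$. Since $A$ is unbounded, every block is finite. Together with
\eqref{eq:terminal}, this proves~(a).

For~(b), let $j_k$ be the last index of the $k$th block and put
$V_k=S_{j_k-1}-K$. By~(a), $c_{k+1}\ge V_k$. The difference $V_{k+1}-V_k$
is the sum of the last term of block $k$ and all terms but the last of
block $k+1$. For $k\ge2$, therefore,
\[
 V_{k+1}\ge V_k+c_k+(r_{k+1}-1)c_{k+1}\ge r_{k+1}V_k+V_{k-1}.
\]
As $V_k\to\infty$, there is a $\kappa>0$ such that $V_k\ge\kappa q_{k+1}$
for two consecutive values of $k$. By \eqref{eq:q}, the inequality
persists for all larger $k$. Hence $\inf_kc_k/q_k>0$. Since $q_k$ is at
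least the $k$th Fibonacci number, at most $\log_\varphi x+O(1)$ blocks
have a term up to $x$. Each block contains at most $K+1$ distinct values.

For~(c), take $j$ with $S_{j-1}+1\ge T$. A representation of $S_{j-1}+1$
that avoids index $j$ must use a later index. Thus
$a_{j+1}\le S_{j-1}+1$, and (a) supplies the lower bound.

It remains to prove the first assertion. Adjoining $L$ ones increases the
value $\lambda_j$ attached to each original term by $L$. So if the
enlarged sequence has type $(1,n)$, then $(\lambda_j)$ is bounded, by the
first paragraph of the proof.

Conversely, suppose that $(\lambda_j)$ is bounded. By
Lemma~\ref{lem:liminf}, $(\delta_s)$ is bounded below. Choose $L\ge1$ with
$\delta_s+L\ge0$ for all $s\ge0$ and $\lambda_j+L\ge-1$ for all $j\ge1$,
and adjoin $L$ ones. Brown's criterion holds even after one of the new
terms is deleted, so each new term is removable. The terms preceding
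$a_j$ now represent $[0,S_{j-1}+L]$, which has at least $G_j$ elements.
By \eqref{eq:cover}, $a_j$ is removable too. Finally,
Theorem~\ref{thm:criteria}(a) bounds the size of the removable sets.
\end{proof}

\section{The continued-fraction constructions}\label{sec:cf}

We verify a family of examples that contains the sequences $A(r)$. The
induction through alternate blocks adapts an argument for single terms
that Graham \cite{Graham64} attributes to Folkman; see also
\cite[Lemma~1]{VD}.

\begin{proposition}\label{prop:examples}
Suppose that $a_1=1$ and $a_{j+1}\le S_{j-1}+1$ for all $j\ge1$. Divide
$A$ into consecutive finite blocks, let $c_k$ be the least term of block
$k$, and let $U_k$ be the sum of the first $k$ blocks. Suppose that, for
some integer $h\ge0$,
\begin{equation}\label{eq:total}
 U_k=c_{k+1}+c_k-1+h\qquad(k\ge1).
\end{equation}
Then $A$ represents all positive integers after each single deletion, and
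$A$ has type $(1,h+2)$.
\end{proposition}

\begin{proof}
After $a_i$ is deleted, the retained predecessors of $a_{s+1}$ have sum
$S_s$ if $s+1<i$, and sum $S_s-a_i\ge S_{s-1}$ if $s\ge i$. So Brown's
criterion still holds.

Now delete $h+2$ terms, the last of them in block $k$. Their sum is at
least $c_k+h+1$. For $l\ge k$, the retained terms of the first $l$ blocks
therefore have sum at most
\begin{equation}\label{eq:retained}
 c_{l+1}+c_l-c_k-2.
\end{equation}
We show that $c_{l+1}-1$ is not represented for $l=k,k+2,k+4,\ldots$.
A representation could use only the first $l$ blocks. For $l=k$, this is
impossible by \eqref{eq:retained}. For $l\ge k+2$, omitting any term of
block $l$ leaves a sum at most $c_{l+1}-c_k-2$, so the whole block must be
used. Its sum is $U_l-U_{l-1}=c_{l+1}-c_{l-1}$. The other terms would then
represent $c_{l-1}-1$, contrary to the case $l-2$. Since $c_l\to\infty$ by
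\eqref{eq:total}, the remaining sequence is incomplete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Summing $r_iq_i=q_{i+1}-q_{i-1}$ gives
\begin{equation}\label{eq:qsum}
 \sum_{i=1}^kr_iq_i=q_{k+1}+q_k-1\qquad(k\ge0).
\end{equation}
Take the $r_k$ copies of $q_k$ as the $k$th block of $A(r)$. Then
\eqref{eq:total} holds with $h=0$. If $a_j$ ends a block,
\eqref{eq:qsum} gives $a_{j+1}=S_{j-1}+1$. If $a_j$ and $a_{j+1}$ both lie
in block $k$, it gives $S_{j-1}+1\ge q_k+q_{k-1}\ge a_{j+1}$. Thus
Proposition~\ref{prop:examples} applies.

Conversely, let $A$ have both properties. Brown's criterion, applied after
each single deletion, gives $a_1=a_2=1$ and $a_{j+1}\le S_{j-1}+1$ for all
$j\ge1$. It also shows that $a_2,\ldots,a_{j-1}$ represent
$[0,S_{j-1}-1]$ for $j\ge2$. Since $\{1,j\}$ is not removable,
\eqref{eq:cover} gives $G_j>S_{j-1}$. Together with
Lemma~\ref{lem:weight}, this shows that $\lambda_j=-1$ for all $j\ge2$.
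Now \eqref{eq:terminal} and \eqref{eq:inner} give
\[
 a_{j+1}\in\{a_j,\ S_{j-1}+1\}\qquad(j\ge2).
\]
The sequence is unbounded, by Theorem~\ref{thm:blocks}. Let $r_k$ be the
multiplicity of its $k$th distinct value. The first value is $q_1=1$. If
the first $k$ values are $q_1,\ldots,q_k$, then the next is
$\sum_{i\le k}r_iq_i-q_k+1=q_{k+1}$. Hence $A=A(r)$.
\end{proof}

The blocks in Theorem~\ref{thm:blocks} cannot always be taken constant.
Begin with the block $1,1,1$, and continue with blocks $c_k,c_k+1$, where
$c_{k+1}=U_k-c_k$. This produces
\[
 1,1,1,\quad 2,3,\quad 6,7,\quad 15,16,\quad 37,38,\quad\ldots,
\]
which satisfies Proposition~\ref{prop:examples} with $h=1$ and so has type
$(1,3)$.

\section{Sequences with terms of both signs}\label{sec:signed}

We now prove Theorem~\ref{thm:families}. From here on, sequences have
arbitrary integer terms in arbitrary order. We keep the notation
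$Q_t=\FS(a_{t+1},a_{t+2},\ldots)$.

\subsection{Families defined by a congruence}

A family satisfying~(b) is realized by $b_1,\ldots,b_t,g,g,g,\ldots$. The
next proposition shows that one of~(a) and~(b) is necessary. Its proof
builds progressions from repeated differences, as in Folkman
\cite{Folkman}.

\begin{proposition}\label{prop:modular}
Let $A$ be a complete integer sequence that does not have infinitely many
pairwise disjoint finite nonremovable sets. Then its finite removable sets
form a family satisfying Theorem~\ref{thm:families}\textup{(b)}.
\end{proposition}

\begin{proof}
There is an index $s$ such that every finite set of indices beyond $s$ is
removable. Put $L=1+\sum_{i\le s}|a_i|$. For $t\ge s$, the set
$\FS(a_1,\ldots,a_s)+Q_t$ contains all large integers, and its first
summand lies in an interval of $L$ integers. Hence $Q_t$ meets every
interval of $L$ integers that lies far enough to the right.

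In particular, every such $Q_t$ has two elements whose difference is in
$[1,L]$. Choosing these pairs from successively later tails, we find an
integer $d\in[1,L]$ and pairwise disjoint finite index sets
$J_1,J_2,\ldots$, each with two subset sums that differ by $d$. The
greatest common divisor $g_t$ of the terms beyond $t$ divides both
$g_{t+1}$ and $d$. So it has a constant value $g$ for all $t\ge t_0$, for
some $t_0\ge s$.

We claim that $Q_t$ contains all large multiples of $g$ when $t\ge t_0$.
The residues modulo $d$ that occur infinitely often in $A$ generate
$g\Z/d\Z$. Take $d$ terms beyond $t$ from each of these classes, and call
their index set $J_0$. The subset sums of these terms cover $g\Z/d\Z$. Let
$R$ bound the absolute values of those sums. Any $k$ of the sets $J_i$
that lie beyond $t$ and avoid $J_0$ together represent a progression
$u,u+d,\ldots,u+kd$, with $g\mid u$. With $J_0$, they represent every
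multiple of $g$ in
\[
 I=[u+R,\,u+kd-R].
\]
Choose $k$ so that $I$ has at least $L$ elements, and choose $t'$ beyond
all the indices used. For each large multiple $x$ of $g$, some
$y\in Q_{t'}$ satisfies $x-y\in I$. Since $g\mid y$, this gives
$x\in Q_t$ and proves the claim.

Let $D$ be finite. All terms beyond $t_0$ are multiples of $g$, and by the
claim the terms beyond both $t_0$ and $D$ represent all large multiples of
$g$. Thus $D$ is removable exactly when $\FS(a_i:i\le t_0,\ i\notin D)$
meets every class modulo $g$.
\end{proof}

\subsection{Protecting omitted integers}

It remains to construct $A$ when $\cD$ satisfies~(a). Divide the positive
integers into consecutive finite intervals $\Gamma_1,\Gamma_2,\ldots$,
each containing two disjoint sets that are not in $\cD$. A member of $\cD$
contains neither of these sets. Therefore
\begin{equation}\label{eq:two}
 |\Gamma_t\setminus D|\ge2\qquad(t\ge1,\ D\in\cD).
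\end{equation}

We choose the terms one interval at a time. Suppose that they have been
chosen on $O=\Gamma_1\cup\dots\cup\Gamma_t$, and write
\[
 P(D)=\FS(a_i:i\in O\setminus D)
\]
for any finite set $D$. We also keep a finite list of
\emph{prohibitions}. A prohibition is a pair $(n,E)$ with $n\in\Z$,
$E\subseteq O$ and $E\notin\cD$. It records that $n$ must never be
represented without using an index in $E$. The terms and the list are
\emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(P0)] For every prohibition $(n,E)$, we have $n\notin P(E)$.
\item[(P1)] For every $D\in\cD$ and $N\in\Z$, there is an $f\in P(D)$ such
that $f+n-N\notin P(E)$ for all prohibitions $(n,E)$.
\item[(P2)] For every $D\in\cD$, every $E\subseteq O$ with
$E\not\subseteq D$, and every $\tau\in\Z$, there is an $f\in P(D)$ with
$f+\tau\notin P(E)$.
\end{enumerate}
Condition (P1) says that adjoining the number $N-f$ would represent $N$
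without $D$ and would violate no prohibition. Condition (P2) allows new
prohibitions to be made. The empty sequence with the empty list is
admissible.

\subsection{The two extension steps}

\begin{lemma}\label{lem:prohibit}
Suppose that the data are admissible, and let $E\subseteq O$ with
$E\notin\cD$. For every sufficiently large $n$, the data remain admissible
when $(n,E)$ is added to the list.
\end{lemma}

\begin{proof}
Let $B$ be an upper bound for $\sum_{i\in O}|a_i|$ and for $|n'|$ over all
old prohibitions $(n',E')$. Take $n>5B$. Then (P0) holds, and (P2) is
unaffected. To check (P1), fix $D\in\cD$ and $N\in\Z$.

If $|N-n|>2B$, then $|f+n-N|>B$ for every $f\in P(D)$. The element
supplied by the old condition (P1) therefore serves for the new
prohibition too.

If $|N-n|\le2B$, then $N>3B$. Hence $f+n'-N<-B$ for every $f\in P(D)$ and
every old prohibition, so only the new one needs attention. Since $\cD$ is
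closed under subsets, $E\not\subseteq D$. Condition (P2) with $\tau=n-N$
gives the required $f$.
\end{proof}

Adjoining $N-f$ as a single term might destroy (P1) or (P2). We instead
split it into very large pieces that cancel only when all of them are used.

\begin{lemma}\label{lem:extend}
Suppose that the data are admissible, and let $\Gamma$ be the next
interval of indices. Given $D_0\in\cD$ and $N_0\in\Z$, we can choose
distinct nonzero terms on $\Gamma$, different from all earlier terms, so
that the data remain admissible. Moreover, if $D_0\cap\Gamma=\varnothing$,
then $N_0\in\FS(a_i:i\in(O\cup\Gamma)\setminus D_0)$.
\end{lemma}

\begin{proof}
Take $f_0\in P(D_0)$ from (P1) for $D_0$ and $N_0$, and put $v=N_0-f_0$.
Let $B\ge1$ be an upper bound for $|v|$, for $\sum_{i\in O}|a_i|$, and for
$|n|$ over all prohibitions $(n,E)$. Put $r=|\Gamma|\ge2$, and assign to
$\Gamma$ the terms
\[
 M,\quad M^2,\quad\ldots,\quad M^{r-1},\quad v-\sum_{i=1}^{r-1}M^i,
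\]
where $M$ is a large integer. For $X\subseteq\Gamma$, write
$\sigma(X)=\sum_{i\in X}a_i$. Since $\sigma(\Gamma)=v$, the assertion about
$N_0=f_0+v$ holds.

Let $X,Y\subseteq\Gamma$, and let $(z_1,\ldots,z_r)$ be the difference of
their indicator vectors. Then
\[
 \sigma(X)-\sigma(Y)=z_rv+\sum_{i=1}^{r-1}(z_i-z_r)M^i.
\]
This is a nonconstant polynomial in $M$ unless all $z_i$ are equal. We may
therefore choose $M$ so that
\begin{equation}\label{eq:separate}
 |\sigma(X)-\sigma(Y)|>10B
 \quad\text{unless $X=Y$ or $\{X,Y\}=\{\varnothing,\Gamma\}$.}
\end{equation}
In particular, the new terms are distinct and exceed $10B$ in absolute
value. For a finite set $E$, the new set of subset sums is
\[
 P'(E)=\bigcup_{Y\subseteq\Gamma\setminus E}\bigl(\sigma(Y)+P(E)\bigr).
\]

\paragraph{Condition (P0).}
Suppose that $n\in\sigma(Y)+P(E)$ for a prohibition $(n,E)$. Then
$|\sigma(Y)|\le2B$, so $Y$ is $\varnothing$ or $\Gamma$ by
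\eqref{eq:separate}. The first case contradicts the old condition (P0).
In the second, $f_0+n-N_0=n-v\in P(E)$, contrary to the choice of $f_0$.

\paragraph{A reduction to the old terms.}
We claim that for every $D\in\cD$ and $N\in\Z$ there are
$X\subseteq\Gamma\setminus D$ and $N'\in\Z$ such that
\begin{equation}\label{eq:reduce}
 y+\sigma(X)-N\in P'(E)\quad\Longrightarrow\quad y-N'\in P(E)
\end{equation}
for all finite sets $E$ and all integers $y$ with $|y|\le2B$.

Choose $i\in\Gamma\setminus D$. Since $|a_i|>10B$, one of the sets
$X=\varnothing$ and $X=\{i\}$ satisfies $|\sigma(X)-N|>5B$. If
$y+\sigma(X)-N\in\sigma(Y)+P(E)$, then
\[
 |\sigma(Y)-(\sigma(X)-N)|\le3B.
\]
Any $Y$ satisfying this inequality has $|\sigma(Y)|>2B$, so it is neither
$\varnothing$ nor $\Gamma$. By \eqref{eq:separate}, there is at most one
such $Y$. If there is one, take $N'=N-\sigma(X)+\sigma(Y)$. If there is
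none, the hypothesis of \eqref{eq:reduce} never holds, and any $N'$ will
do.

\paragraph{Condition (P1).}
Given $D$ and $N$, take $X$ and $N'$ as in \eqref{eq:reduce}. Let
$f\in P(D)$ be supplied by the old condition (P1) for $D$ and $N'$. For
each prohibition $(n,E)$, applying \eqref{eq:reduce} with $y=f+n$ shows
that $f+\sigma(X)+n-N\notin P'(E)$. Thus $f+\sigma(X)\in P'(D)$ is the
required element.

\paragraph{Condition (P2).}
Let $D\in\cD$ and $\tau\in\Z$, and let $E\subseteq O\cup\Gamma$ with
$E\not\subseteq D$. Suppose first that $E\cap O\not\subseteq D$. Take $X$
and $N'$ as in \eqref{eq:reduce} for $N=-\tau$. The old condition (P2)
gives $f\in P(D)$ with $f-N'\notin P(E\cap O)=P(E)$. By
\eqref{eq:reduce}, $f+\sigma(X)+\tau\notin P'(E)$, as required.

Otherwise there is an index $e\in(E\cap\Gamma)\setminus D$. By
\eqref{eq:two}, we can choose another index $i\in\Gamma\setminus D$.
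Suppose that $\tau+P'(D)\subseteq P'(E)$, and let $X$ be either
$\varnothing$ or $\{i\}$. Both $\sigma(X)$ and $\sigma(X)+a_e$ belong to
$P'(D)$. So there are $Y,Z\subseteq\Gamma\setminus\{e\}$ with
\[
 |\tau+\sigma(X)-\sigma(Y)|\le B,\qquad
 |\tau+\sigma(X)+a_e-\sigma(Z)|\le B.
\]
It follows that $|\sigma(Y\cup\{e\})-\sigma(Z)|\le2B$. The first set
contains $e$ and the second does not, so \eqref{eq:separate} forces
$Z=\varnothing$. Hence $|\tau+\sigma(X)+a_e|\le B$ for both choices of
$X$. Subtracting gives $|a_i|\le2B$, a contradiction.
\end{proof}

\subsection{Completing the construction}

Let $(D_t,N_t)_{t\ge1}$ list every element of $\cD\times\Z$ infinitely
often, and let $(E_t)_{t\ge1}$ list every finite set outside $\cD$
infinitely often. At stage $t$, choose the terms on $\Gamma_t$ by applying
Lemma~\ref{lem:extend} to $(D_t,N_t)$. If
$E_t\subseteq\Gamma_1\cup\dots\cup\Gamma_t$, use Lemma~\ref{lem:prohibit}
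to add a prohibition $(n_t,E_t)$ with $n_t>t$. Let $A$ be the resulting
sequence of distinct nonzero integers.

If $D\in\cD$ and $N\in\Z$, the pair $(D,N)$ is treated at some stage $t$
with $D\cap\Gamma_t=\varnothing$. Hence $\FS(A\setminus D)=\Z$.

If $E$ is a finite set outside $\cD$, then $(n,E)$ becomes a prohibition
for arbitrarily large $n$. A representation of such an $n$ in
$A\setminus E$ would use finitely many terms, so it would violate (P0) at
all sufficiently late stages. Thus $A\setminus E$ is incomplete. Together
with Proposition~\ref{prop:modular}, this proves
Theorem~\ref{thm:families} and Corollary~\ref{cor:all}.

\begin{thebibliography}{99}

\bibitem{Bloom348}
T.~F. Bloom, Erd\H{o}s Problem \#348,
\url{https://www.erdosproblems.com/348}.

\bibitem{Brown}
J.~L. Brown, Jr., Note on complete sequences of integers,
\emph{Amer. Math. Monthly} 68 (1961), 557--560.

\bibitem{BW}
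T.~C. Brown and M.~L. Weiss, On $N$-sequences,
\emph{Math. Mag.} 44 (1971), 89--92.

\bibitem{VD}
W.~van Doorn, Completeness of exponentially increasing sequences,
arXiv:2602.23394 (2026).

\bibitem{EG}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and New Problems and Results in
Combinatorial Number Theory}, Monographies de L'Enseignement
Math\'ematique 28, Geneva, 1980.

\bibitem{EN}
P.~Erd\H{o}s and M.~B. Nathanson, Oscillations of bases for the natural
numbers, \emph{Proc. Amer. Math. Soc.} 53 (1975), 253--258.

\bibitem{Fan}
S.~Fan, Strongly complete sets and a conjecture of Erd\H{o}s,
arXiv:2607.14071 (2026).

\bibitem{Folkman}
J.~Folkman, On the representation of integers as sums of distinct terms
from a fixed sequence, \emph{Canad. J. Math.} 18 (1966), 643--655.

\bibitem{Geneson}
J.~Geneson, Deletion thresholds and exponential examples for complete
sequences, arXiv:2609.25107 (2026).

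\bibitem{GrahamFib64}
R.~L. Graham, A property of Fibonacci numbers,
\emph{Fibonacci Quart.} 2 (1964), 1--10.

\bibitem{Graham64}
R.~L. Graham, On a conjecture of Erd\H{o}s in additive number theory,
\emph{Acta Arith.} 10 (1964), 63--70.

\bibitem{Graham71}
R.~L. Graham, On sums of integers taken from a fixed sequence, in
\emph{Proceedings of the Washington State University Conference on Number
Theory}, 1971, 22--40.

\bibitem{Yan}
X.-H. Yan, Infinite deletions from asymptotic bases,
arXiv:2612.11282 (2026).

\end{thebibliography}

\end{document}
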